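\documentclass[aps,prd,12pt,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\calA}{{\cal A}}
\newcommand{\calS}{{\cal S}}
\newcommand{\no}[1]{{:}#1{:}}

\begin{document}

\title{All orders Boltzmann collision term with complete in-medium amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We write the local Kadanoff-Baym collision term of a scalar theory in
Boltzmann form, to all orders and arbitrarily far from equilibrium, keeping
every thermal vertex correction and every interference with collisions in the
medium. Each process has one connected amplitude, symmetric in all of its
particles and given by Feynman diagrams with explicit rational weights. The
rate is the squared modulus of this amplitude, apart from an explicit
subtraction where an intermediate particle can be real. For particles that
cannot decay, the subtraction requires at least three of them in both the
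initial and the final state. Truncating the amplitude preserves this structure,
energy-momentum conservation in each collision, and detailed balance in
equilibrium. We also derive an exact finite-time version, with no subtraction,
for any system of bosons and fermions.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Kinetic theory describes the matter produced in heavy ion collisions, and the
plasma of the early universe, as a succession of scattering events. This
description asks three things of a collision term. Each event should be a
single connected process. Its rate should be the square of an amplitude, so
that it can be sampled as a probability. Finally, the same rate should apply to
every particle in the event, so that what one particle loses the others gain.
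At leading order these properties follow from the golden rule. At higher orders
a collision interferes with other collisions in the medium, and it is not
evident that quantum field theory respects all three.

Carrington and Mr\'owczy\'nski \cite{CM} extracted multi-particle collision
terms from self-energies with up to four loops, and Weinstock \cite{Weinstock}
treated tree amplitudes with any number of legs. Fillion-Gourdeau, Gagnon and
Jeon \cite{FGJ} then used the multiple scattering expansion \cite{JE} to reach
all orders. Their rates are squared vacuum amplitudes with thermal masses. To
obtain them they made a quasi-particle ansatz, dropped thermal vertex
corrections, and dropped the diagrams in which one side of the cut is
disconnected. They regarded the loss of these interference terms as a defect of
the Boltzmann approach and left their inclusion open. The omissions matter at
low order. In $\lambda\phi^4$ theory the vertex corrections start at
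$\lambda^3$. The interference terms start at $\lambda^4$, which is also the
order of the first multi-particle process.

The interference terms are the ``non-cuttable'' diagrams of Kobes and Semenoff
\cite{KS} (see also Refs.~\cite{BDN,Gelis}). There are two established ways of
keeping them. The first uses retarded amplitudes. It goes back to Danielewicz
\cite{Danielewicz} and was developed by Caron-Huot \cite{CaronHuot,GKSV} and by
Hyrk\"as, Karlsson and van Leeuwen \cite{HKL}, who extended the positive
expansion of Ref.~\cite{SPUL} to finite temperature. It underlies current rate
calculations \cite{AutoTherm}. It gives squares of connected amplitudes, but
these single out the particle whose self-energy is computed. The participants
of one collision are then assigned different rates (see
Appendix~\ref{app:example}). The second way is the multi-process decomposition
of Ivanov, Knoll and Voskresensky \cite{IKV}. Its rates are common to all
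participants, but they include disconnected processes and are not squares.
Their positivity is known only in special cases \cite{IKV,Kita}. More recently,
rules for higher order terms have been given by Bla\v{z}ek and Mat\'ak
\cite{BM} and by Hu and Rosenhaus \cite{HR}. To our knowledge none of these
formulations combines the three properties at all orders.

The purpose of this paper is to combine them without discarding any diagram.
We allow a connected amplitude to contain complete collisions of the medium in
its interior. A self-energy diagram can then be divided into two amplitudes in
several ways, and it must be shared among these divisions. We prove that the
shares can be chosen as a product of two weights, one for each side, that do
not depend on which particle is observed. This turns the sum of diagrams into a
square. The only correction to the square is the subtraction of real
intermediate states, which we obtain in closed form.

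Section~\ref{sec:KB} fixes the notation and the assumptions.
Section~\ref{sec:expansion} proves the graph identity on which the result rests
and defines the amplitude. The collision term is derived in
Section~\ref{sec:derivation}, and its limitations are discussed in
Section~\ref{sec:conclusion}. The appendices contain examples and checks.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Kadanoff-Baym Collision Term}
\label{sec:KB}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We consider the theory of Refs.~\cite{CM,FGJ},
\begin{equation}
{\cal L}=\frac12\,\partial^\mu\phi\,\partial_\mu\phi-\frac12 m^2\phi^2
-\frac{g}{3!}\phi^3-\frac{\lambda}{4!}\phi^4 .
\end{equation}
A linear counterterm sets $\langle\phi\rangle=0$, so subdiagrams that hang by a
single line are omitted. After the gradient expansion, the local collision term
of the Kadanoff-Baym equation is \cite{KB,CM,FGJ}
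\begin{equation}
C(X,k)=\frac12\Big\{\Pi^<(X,k)\,[1+f(X,k)]-\Pi^>(X,k)\,f(X,k)\Big\},
\qquad k^0>0 .
\label{eq:C}
\end{equation}
All propagators inside $\Pi^{<,>}$ are taken at the same point $X$, which we
suppress from now on.

The Feynman rules are those of the closed time path. Vertices of type 1 give
$-ig$ or $-i\lambda$, and vertices of type 2 give the complex conjugate. A line
carrying momentum $p$ from a vertex of type $b$ to one of type $a$ gives
$G_{ab}(p)$. It is called {\em cut} if $a\neq b$. Let $\Sigma_{ab}(k)$ be the
sum of one-particle irreducible diagrams in which $k$ enters at type $b$ and
leaves at type $a$. Then $\Pi^>=\Sigma_{21}$, $\Pi^<=\Sigma_{12}$ and
$\Pi^>(k)=\Pi^<(-k)$.

We use only the following properties of the resummed propagators:
\begin{equation}
G_{21}(p)=G_{12}(-p)\equiv G^>(p)\geq0,\qquad
G_{11}(p)=G_{11}(-p)=G_{22}(p)^* .
\label{eq:props}
\end{equation}
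The spectral density and the distribution function are defined for $p^0>0$ by
\begin{equation}
G^>(p)=\rho(p)\,[1+f(p)],\qquad G^>(-p)=\rho(p)\,f(p).
\label{eq:f}
\end{equation}
The function $f$ is arbitrary and $\rho$ need not be narrow. We take the
propagators to be bounded and impose an ultraviolet cutoff, so that every
diagram is an absolutely convergent integral. Sums of diagrams are understood
as formal power series in the couplings.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Connected Expansion of the Self-Energy}
\label{sec:expansion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Particle Lines and Virtual Lines}
\label{sec:lines}

A kinetic theory has to specify which excitations it follows as particles. We
do this by choosing a set $\Omega=-\Omega$ of four-momenta, the {\em window}.
Two choices are of interest. In off-shell transport $\Omega$ is all of momentum
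space. For a Boltzmann equation it is a band around the thermal mass shell,
\begin{equation}
\Omega=\{p:\ m_-^2\leq p^2\leq m_+^2\},\qquad 0<m_-<m_T<m_+<2m_- .
\label{eq:band}
\end{equation}
Inside $\Omega$ the propagator is any function obeying Eq.~(\ref{eq:props}),
and it is held fixed when we count orders. Outside $\Omega$ it is taken to
solve the Dyson equation without gradient terms,
\begin{equation}
G=D+D\,\Sigma\,G,\qquad D={\rm diag}(D_F,D_F^*),\qquad
D_F(p)=\frac{i}{p^2-m_T^2}.
\label{eq:dyson}
\end{equation}
The difference $m^2-m_T^2$ is treated as a two-point vertex.
Equation~(\ref{eq:dyson}) gives $G^{<,>}=|G^{\rm ret}|^2\,\Pi^{<,>}$ and plays
the role of the continuum ansatz of Ref.~\cite{FGJ}. When $\Omega$ is all of
momentum space it imposes nothing.

In the skeleton expansion of $\Pi^<(k)$, with $k\in\Omega$, divide each
propagator into its parts inside and outside $\Omega$, and iterate
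Eq.~(\ref{eq:dyson}) on the outside part. This leaves two kinds of lines.
{\em Particle lines} carry $G_{ab}$ restricted to $\Omega$ and have no
self-energy insertions. {\em Virtual lines} carry $D_{ab}$ restricted to the
complement of $\Omega$ and have all insertions. Since $D$ is diagonal, every
cut line is a particle line.

Now join the two external legs of $\Pi^<(k)$ into a marked cut line $e$. It
carries $k$ from type 1 to type 2 and contributes no factor. Call a closed
diagram {\em admissible} if it is connected, and remains connected when any one
line or any two particle lines are removed. Then $\Pi^<(k)$ is the sum of all
admissible diagrams with one marked cut line. Indeed, the removals that involve
$e$ express connectedness and one-particle irreducibility, because a line
separating the two external vertices carries $k$ and is a particle line. The
other removals exclude tadpoles and insertions on particle lines.

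\subsection{Interference with the Medium}
\label{sec:clusters}

When the cut lines of a closed diagram are removed, it falls into connected
pieces whose vertices are all of one type. We call these pieces {\em clusters}.
Shrink each cluster to a node, black for type 1 and white for type 2, and
restore the cut lines, including $e$. The result is a connected bipartite graph
$B$, possibly with multiple lines, which we call the {\em cluster graph}.

If $B$ has two nodes, the diagram is a connected amplitude times the conjugate
of another. Diagrams with more nodes are the interference terms dropped in
Ref.~\cite{FGJ}. The simplest one in $\lambda\phi^4$ theory is a ring of four
bubbles whose vertices have types $1,2,1,2$. Its type 1 part consists of two
separate collisions, so the square of that part is not a self-energy diagram.

The same ring can, however, be divided into a chain $1,2,1$ and a single vertex
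of type 2, or into a single vertex of type 1 and a chain $2,1,2$. Both sides
are then connected. In general, we define a {\em split} of $B$ as a partition
of its nodes into two nonempty sets $L$ and $R$ such that
\begin{itemize}
\item[(i)] $L$ and $R$ are each connected;
\item[(ii)] every line between them has its black end in $L$.
\end{itemize}
The split {\em passes through} these lines. We write $B/R$ for the graph
obtained by shrinking $R$ to one white node $*$, and $B/L$ for the graph
obtained by shrinking $L$ to one black node $*$. Both are bipartite by (ii).
The graph $B/R$ depends only on $L$ and the lines that leave it.

\subsection{An Identity for Bipartite Graphs}
\label{sec:identity}

We now construct rational numbers $w(B,v)$, where $B$ is a connected bipartite
graph with at least two nodes and $v$ is a node whose removal leaves $B$
connected. They are unchanged when the colors are exchanged, and they satisfy
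\begin{equation}
\sum_{\text{splits }(L,R)\text{ through }e} w(B/R,*)\;w(B/L,*)=1
\label{eq:identity}
\end{equation}
for {\em every} $B$ and {\em every} line $e$ of $B$.

Recall that an articulation node is one whose removal disconnects the graph. A
block is a maximal connected subgraph that has no articulation node of its own.
Each line lies in exactly one block, and so does each node that is not an
articulation node. Call a split {\em nontrivial} if both sides have at least
two nodes. For a given split, set $\epsilon_v=+1$ if $v$ is a black node of $L$
or a white node of $R$, and $\epsilon_v=-1$ otherwise. The weights are defined
by three rules.
\begin{enumerate}
\item If $B$ has two nodes, $w(B,v)=1$.
\item If $B$ has more nodes and no articulation node,
\begin{equation}
w(B,v)=\frac12-\frac12\sum_{\text{nontrivial }(L,R)}
\epsilon_v\;w(B/R,*)\;w(B/L,*).
\label{eq:recursion}
\end{equation}
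\item If $B$ has an articulation node, $w(B,v)=w(B_0,v)$, where $B_0$ is the
block that contains $v$.
\end{enumerate}
Rules 2 and 3 refer only to graphs with fewer nodes, and removing $*$ leaves a
connected graph by (i). The weights are therefore well defined and rational.
Exchanging the colors exchanges $L$ and $R$ and preserves $\epsilon_v$, so by
induction it preserves $w$.

Equation~(\ref{eq:identity}) is immediate for two nodes. Suppose next that $B$
has more nodes and no articulation node, and let $e$ join the black node $u$ to
the white node $v$. If $u$ and $v$ lie on the same side of a split, then
$\epsilon_u+\epsilon_v=0$. If they lie on different sides, condition (ii)
forces $u\in L$ and $v\in R$, and $\epsilon_u+\epsilon_v=2$. Adding
Eq.~(\ref{eq:recursion}) for $u$ and for $v$ therefore gives
\begin{equation}
w(B,u)+w(B,v)+\sum_{\substack{\text{nontrivial }(L,R)\\ \text{through }e}}
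w(B/R,*)\,w(B/L,*)=1 .
\label{eq:edge}
\end{equation}
The only other splits through $e$ are $L=\{u\}$ and $R=\{v\}$. Both exist
because $B$ has no articulation node. By rule 1 they contribute $w(B,u)$ and
$w(B,v)$, so Eq.~(\ref{eq:edge}) is Eq.~(\ref{eq:identity}).

Finally, let $B$ be arbitrary and let $B_0$ be the block containing $e$. For
each node $x$ outside $B_0$, all paths from $x$ first reach $B_0$ at one and
the same node $c(x)$. In a split through $e$, the side containing $x$ is
connected and contains an end of $e$, so it also contains $c(x)$. The split is
thus determined by its restriction $(L_0,R_0)$ to $B_0$. This restriction is a
split of $B_0$, since a self-avoiding path between two nodes of a block stays
in the block. Conversely, any split of $B_0$ extends to $B$ by placing each $x$
with $c(x)$.

The graph $B_0/R_0$ has no articulation node. Removing $*$ leaves the connected
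set $L_0$, and removing another node $y$ leaves a contraction of the connected
graph $B_0-y$. The rest of $B/R$ hangs from single nodes of $L_0$, so $B_0/R_0$
is the block of $B/R$ that contains $*$. Rule 3 gives $w(B/R,*)=w(B_0/R_0,*)$,
and likewise for the other side. The sum in Eq.~(\ref{eq:identity}) is then the
same for $B$ as for $B_0$, which completes the proof.

The reduction to blocks is borrowed from Mayer's theory of the virial expansion
\cite{UF}. The problem resembles the search for canonical coordinates on
coupled cluster states. Arponen \cite{Arponen} solved that problem with two
amplitudes that are not conjugate to each other. Equation~(\ref{eq:recursion}),
which keeps them conjugate, was suggested by Moser's construction of canonical
coordinates \cite{Moser}.

\subsection{The In-Medium Amplitude}
\label{sec:amplitude}

Consider a connected diagram $L$ with $N$ numbered, amputated legs that carry
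outgoing momenta $p_1,\dots,p_N\in\Omega$. All legs are attached to vertices of
type 1, but the other vertices may be of either type. Close $L$ by joining all
its legs to one additional vertex $*$ of type 2. We call $L$ {\em proper} if
the closed diagram is admissible. This means that $N\geq3$ and that $L$ has no
tadpole and no self-energy insertion on a particle line or a leg. Let $w_L$ be
the weight, at the node $*$, of the cluster graph of the closed diagram.

The in-medium amplitude is
\begin{equation}
\calA_N(p_1,\dots,p_N)=\sum_{L\ {\rm proper}}w_L\,F_L(p_1,\dots,p_N),
\label{eq:A}
\end{equation}
where $F_L$ is the value of the diagram, with its symmetry factor and without
the overall momentum $\delta$-function. It is connected. It is also symmetric
in all $N$ momenta, because $w_L$ does not depend on the numbering of the legs.
The diagrams with no vertex of type 2 have $w_L=1$. Their sum is the
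time-ordered amplitude $T_N$ with medium propagators in its loops. The
remaining diagrams describe the interference with other collisions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Derivation of the Collision Term}
\label{sec:derivation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Factorization of the Self-Energy}
\label{sec:factorization}

Multiply each diagram of $\Pi^<(k)$ by the left hand side of
Eq.~(\ref{eq:identity}), with $B$ its cluster graph and $e$ its marked line.
The self-energy becomes a sum over pairs consisting of a diagram and a split
through $e$. Suppose that the split passes through $n$ further lines, with
momenta $p_1,\dots,p_n$ flowing from $L$ to $R$. By condition (ii) each of them
gives a factor $G^>(p_i)$.

The side $L$ is a connected diagram with all legs on vertices of type 1, and
$w(B/R,*)=w_L$. The side $R$ becomes such a diagram, $L'$, when we exchange the
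vertex types and reverse all momenta. By Eq.~(\ref{eq:props}) this operation
conjugates the vertices and the uncut lines, and leaves the real factor of each
cut line unchanged. Hence $R$ has the value $F_{L'}^*$, and $w(B/L,*)=w_{L'}$
by color symmetry. Conversely, any two such diagrams $L$ and $L'$ can be joined
leg by leg into a closed diagram with a split.

The symmetry factors agree as well. A diagram is weighted by the inverse order
of its group of symmetries that fix $e$. Number the $n$ unmarked joining lines
in all possible ways and divide by $n!$. By the orbit-stabilizer theorem, each
distinct numbered and split diagram then occurs with $1/n!$ times the inverse
order of its own symmetry group. That group fixes every joining line, so it is
the product of the groups of $L$ and $L'$.

It remains to decide when the joined diagram is admissible. It fails to be so
exactly when its vertices can be divided into two nonempty sets that are linked
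only by one line or only by two particle lines. There are three cases.
\begin{itemize}
\item[(a)] The division leaves $R$ intact. Such a division exists if and only
if $L$ is not proper.
\item[(b)] The division leaves $L$ intact. Such a division exists if and only
if $L'$ is not proper.
\item[(c)] The division breaks both $L$ and $R$. Since both are connected, it
crosses exactly one particle line in each and no joining line. These two lines
separate the legs in the same way.
\end{itemize}
Define a {\em channel} $\sigma$ as a partition of the legs into two groups of
at least two legs each. Say that a diagram has a {\em pole} in $\sigma$ if
removing one particle line separates these groups. If $L$ and $L'$ are proper,
each group in case (c) has at least two legs, so (c) says that they have a pole
in a common channel.

We have shown that, for $k\in\Omega$,
\begin{equation}
\Pi^<(k)=\sum_{n\geq2}\frac1{n!}\int_\Omega\prod_{i=1}^n
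\frac{d^4p_i}{(2\pi)^4}\,G^>(p_i)\;
(2\pi)^4\delta^4\Big(k+\sum_i p_i\Big)\,W_{n+1}(k,p_1,\dots,p_n),
\label{eq:Pi}
\end{equation}
where
\begin{equation}
W_N=\sum_{\substack{L,L'\ {\rm proper}\\ \text{no common pole}}}
w_L\,w_{L'}\,F_L\,F_{L'}^* .
\label{eq:W}
\end{equation}
The function $W_N$ is real and symmetric in all $N$ momenta, including $k$.
Replacing $k$ by $-k$ gives $\Pi^>(k)$.

\subsection{Real Intermediate States}
\label{sec:RIS}

A line that separates a channel $\sigma$ carries the total momentum $p_\sigma$
of one group of legs. A pole can therefore contribute only if
$p_\sigma\in\Omega$, in which case we call the channel {\em resonant}. For a
set $\calS$ of channels, let $\calA_N^{\calS}$ be the part of Eq.~(\ref{eq:A})
that has a pole in every channel of $\calS$. Then
\begin{equation}
W_N=|\calA_N|^2+\sum_{\calS\neq\emptyset}(-1)^{|\calS|}\,
\big|\calA_N^{\calS}\big|^2 ,
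\label{eq:square}
\end{equation}
where $\calS$ runs over sets of resonant channels. To see this, note that a
pair $L,L'$ with $j$ common poles appears on the right with the coefficient
$\sum_i(-1)^i\binom{j}{i}$, which is 1 for $j=0$ and 0 otherwise. The sum in
Eq.~(\ref{eq:square}) is the all orders form of the real intermediate state
subtraction \cite{KW}. It removes sequences of collisions that the kinetic
equation already generates.

For the band (\ref{eq:band}) the subtraction is absent in a large class of
processes. Since $m_+<2m_-$, a particle in the band cannot decay into others.
Hence any three or more momenta in $\Omega$ that add up to zero include at
least two of each sign of the energy. In a resonant channel, each group of legs
forms such a set together with the intermediate momentum, which is outgoing for
one group and incoming for the other. There must then be at least three
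incoming and three outgoing legs. Consequently
\begin{equation}
W_N=|\calA_N|^2\qquad\text{for all $2\to n$ and $n\to2$ processes},
\label{eq:2n}
\end{equation}
throughout their phase space and to all orders. For the other processes the
same equality holds wherever no channel is resonant.

\subsection{The Collision Term and its Truncations}
\label{sec:result}

Separate each integral in Eq.~(\ref{eq:Pi}) according to the sign of the energy
and use Eq.~(\ref{eq:f}). This produces the phase space factors of
Ref.~\cite{FGJ}, restricted to $\Omega$:
\begin{equation}
d\Gamma_-(p)=\frac{d^4p}{(2\pi)^4}\,\theta(p^0)\rho(p)f(p),\qquad
d\Gamma_+(p)=\frac{d^4p}{(2\pi)^4}\,\theta(p^0)\rho(p)[1+f(p)] .
\end{equation}
Let $W({\rm in}\to{\rm out})$ denote $W_N$, with the incoming momenta entered
with reversed sign, multiplied by $(2\pi)^4$ times the momentum conserving
$\delta$-function. Equation~(\ref{eq:C}) becomes
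\begin{align}
C(k)=\frac12\sum_{n,s}\frac{1}{n!\,s!}
&\int\prod_{i=1}^n d\Gamma_-(l_i)\prod_{j=1}^s d\Gamma_+(p_j)\nonumber\\
&\times\Big\{[1+f(k)]\,W\big(\{l_i\}\to k,\{p_j\}\big)
-f(k)\,W\big(k,\{l_i\}\to\{p_j\}\big)\Big\}.
\label{eq:main}
\end{align}
Together with Eqs.~(\ref{eq:recursion}), (\ref{eq:A}) and (\ref{eq:square}),
this is our main result.

In practice $\calA_N$ must be truncated. Keep any set of diagrams that is
closed under permutations of the legs, and insert it in Eq.~(\ref{eq:square})
without re-expanding. If all diagrams up to order $r$ in the couplings are
kept, $C$ is correct at least through order $r+1$. The following properties
hold for every such truncation.

\begin{itemize}
\item[(i)] {\em Positivity and conservation.} The rates remain squares wherever
no channel is resonant. By the symmetry of $W_N$, any function $\psi$ obeys
\begin{align}
&\int_\Omega\frac{d^4k}{(2\pi)^4}\,\theta(k^0)\,2\rho(k)\,\psi(k)\,C(k)
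\nonumber\\
&\quad=\sum_{n,s}\frac1{n!\,s!}\int\prod_i d\Gamma_-(l_i)\prod_j d\Gamma_+(p_j)\,
W\big(\{l_i\}\to\{p_j\}\big)\Big[\sum_j\psi(p_j)-\sum_i\psi(l_i)\Big].
\end{align}
For $\psi=k^\mu$ the bracket vanishes in each event.

\item[(ii)] {\em Detailed balance.} In equilibrium
$G^>(-p)=e^{-\beta p^0}G^>(p)$. Reverse all momenta in a diagram $L$. The uncut
lines are unchanged, and the cut lines acquire a factor $e^{-\beta E}$, where
$E$ is the total energy flowing into the vertices of type 2. These vertices
have no legs, so $E=0$. Therefore $F_L(-p)=F_L(p)$ and $W_N(-p)=W_N(p)$. Since
also $\prod_iG^>(p_i)=\prod_iG^>(-p_i)$ when $\sum_ip_i=0$, each process
cancels its inverse in Eq.~(\ref{eq:main}).

\item[(iii)] {\em Dilute limit.} A cluster of type 2 inside a proper diagram
has at least three cut lines, whose momenta add up to zero. For the band
(\ref{eq:band}), at least two of them have negative energy. Every term of
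$\calA_N-T_N$ thus contains at least two explicit factors of $f$.
\end{itemize}

The result of Ref.~\cite{FGJ} follows from Eq.~(\ref{eq:main}) by three
approximations. One replaces $\calA_N$ by $T_N$, drops the medium part of
$G_{11}$ apart from the thermal mass, and sets $\rho=2\pi\delta(p^2-m_T^2)$ in
the window. The exclusion of on-shell intermediate momenta in that work
corresponds to the subtraction in Eq.~(\ref{eq:square}).

\subsection{Finite Times and General Theories}
\label{sec:finite}

Equation~(\ref{eq:identity}) does not refer to the Lagrangian. It also yields a
statement that needs no gradient expansion, window or subtraction.

Take any finite set of bosonic and fermionic modes, such as a field theory in a
box with a cutoff. Let the initial state be Gaussian, with
$\langle a_k^\dagger a_l\rangle=f_k\delta_{kl}$ and no anomalous averages. Let
$U$ be the interaction picture evolution operator over any time interval. We
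assume only that $U$ is a unitary power series in the couplings that starts
with 1, with coefficients that are polynomial in the mode operators and even in
the fermionic ones. With normal ordering taken relative to the initial state,
the relation
\begin{equation}
U=\langle U\rangle\,\no{e^{T}}
\end{equation}
defines an even series $T$ without constant term. It is the sum of connected
diagrams of type 1. The state is invariant under phase rotations of each mode,
so $[a_k^\dagger a_k,\no{P}]=\no{\delta_kP}$, where $\delta_k$ multiplies a
monomial by its number of $a_k^\dagger$ minus its number of $a_k$. Using
$U^\dagger U=1$, the change of the occupation number is
\begin{equation}
\Delta f_k=\big\langle U^\dagger[a_k^\dagger a_k,U]\big\rangle
=\frac{\big\langle(\no{e^T})^\dagger\;\no{\delta_ke^T}\big\rangle}
{\big\langle(\no{e^T})^\dagger\;\no{e^T}\big\rangle}.
\label{eq:ratio}
\end{equation}

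By Wick's theorem the denominator is the sum of all bipartite graphs with black
nodes $T$ and white nodes $T^\dagger$. The numerator is the same sum with one
line of mode $k$ marked, counted with a plus sign if its black end is
$a_k^\dagger$ and a minus sign if it is $a_k$. Components without the marked
line cancel in the ratio, which leaves all connected graphs.

Insert Eq.~(\ref{eq:identity}) and proceed as in
Section~\ref{sec:factorization}. No signs arise for fermions, because the nodes
and the contractions are even. The contractions inside $L$ and $R$ can thus be
made before the joining ones. Hermitian conjugation turns a contraction of
$P^\dagger$ with $Q$ into one of $Q^\dagger$ with $P$, so $R$ is the adjoint of
$L'$. There is now no condition on the pair $L,L'$, and we obtain
\begin{equation}
\Delta f_k=\big\langle(\no{\calA})^\dagger\;\no{\delta_k\calA}\big\rangle,
\qquad \calA=\sum_Lw_LF_L .
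\end{equation}
Here $L$ runs over connected graphs that have uncontracted operators, all of
them on black nodes. Let $\calA(\{l_i\}\to\{p_j\})/(n!\,s!)$ be the
(anti)symmetrized coefficient of
$a^\dagger_{p_1}\cdots a^\dagger_{p_s}a_{l_1}\cdots a_{l_n}$ in $\calA$. The
remaining contractions give
\begin{equation}
\Delta f_k=\sum_{n,s}\frac1{n!\,s!}\sum_{\{l_i\},\{p_j\}}
\big|\calA(\{l_i\}\to\{p_j\})\big|^2\prod_if_{l_i}\prod_j(1\pm f_{p_j})
\Big[\sum_j\delta_{kp_j}-\sum_i\delta_{kl_i}\Big],
\label{eq:finite}
\end{equation}
with the upper sign for bosons. The exact quantum evolution of the occupation
numbers therefore has Boltzmann form, with squares of connected amplitudes for
all processes. These amplitudes depend only on $U$ and $f$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion and Conclusions}
\label{sec:conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

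Equations~(\ref{eq:main}) and (\ref{eq:finite}) show that interference with the
medium is compatible with the Boltzmann form at every order. This answers the
question left open in Ref.~\cite{FGJ}, where it was expected that disconnected
matrix elements would be needed. Compared with the retarded cutting rules
\cite{Danielewicz,CaronHuot,HKL}, the new feature is that all particles in a
collision share one rate. Compared with Ref.~\cite{IKV}, it is that the rates
belong to connected processes and are squares away from resonant channels. The
scope of the result is as follows.

\begin{itemize}
\item[(i)] Gradient terms.

Like Ref.~\cite{FGJ}, Eq.~(\ref{eq:main}) concerns the local collision term.
Memory corrections \cite{IKV} and gradient corrections to Eq.~(\ref{eq:dyson})
are not included. When the gradients are themselves of the order of the
collision rate, they can compete with higher order rates.
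Equation~(\ref{eq:finite}) has no such restriction, but its terms grow with the
length of the time interval.

\item[(ii)] The sign of the subtracted rates.

In a resonant region $W_N$ can be negative, as is familiar at low orders
\cite{RIS}. No other formula can avoid this for all propagators obeying
Eq.~(\ref{eq:props}). Take $\lambda=0$ and let $\Omega$ be all of momentum
space. Let $G^>$ be concentrated near three linearly independent momenta $q_i$,
and let $G_{11}$ equal $ic$, $ic$ and $-2ic$ near the three sums $q_i+q_j$,
with $c$ real and nonzero. At $k=q_1+q_2+q_3$ the term of order $g^2$ in
$\Pi^>(k)$ vanishes, and the next term has $W_4=-6c^2g^4$. The skeleton
self-energy itself is then negative at its leading order.

\item[(iii)] Freedom in the weights.

Equation~(\ref{eq:edge}) fixes the weights of a block, given those of smaller
graphs, up to a constant added on the black nodes and subtracted on the white
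ones. Such a change moves interference terms between processes and leaves
$\Pi^{<,>}$ unchanged. Beyond the lowest orders, the rate of an individual
process depends on this choice and on $\Omega$. It also involves the phases of
the vacuum amplitudes, and not only their cross sections.

\item[(iv)] Entropy.

Away from equilibrium a process and its inverse can have different rates. In
$\lambda\phi^4$ theory this does not happen through order $\lambda^4$
(Appendix~\ref{app:example}). We have not proved an $H$-theorem to all orders,
and that question \cite{IKV,Kita} remains open.

\item[(v)] Limits.

The identities hold order by order with regulators in place. We make no claim
about the convergence of the series, or about the limit of zero width in each
term. For gauge theories, Eq.~(\ref{eq:finite}) includes the vertex corrections
whose absence was the obstacle noted in Ref.~\cite{FGJ}. Its amplitudes are
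gauge independent whenever $U$ on the physical Fock space is. The infrared
resummations needed in such theories are a separate problem.
\end{itemize}

Within these limits, the collision term can be improved order by order through
a single amplitude per process. For all $2\leftrightarrow n$ processes, every
stage of this improvement gives non-negative rates for events that conserve
energy and momentum, as a Monte Carlo simulation requires.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The $2\leftrightarrow2$ Rate in $\lambda\phi^4$ Theory}
\label{app:example}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Set $g=0$ and let $\Omega$ be all of momentum space. A four-leg diagram cannot
have a pole, by the symmetry $\phi\to-\phi$, so $W_4=|\calA_4|^2$. Define the
bubble
\begin{equation}
I_{ab}(Q)=\frac12\int\frac{d^4q}{(2\pi)^4}\,G_{ab}(q)\,G_{ab}(Q-q),
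\qquad I^>=I_{21},\quad I^<=I_{12}.
\end{equation}
For contour ordered propagators $I_{11}+I_{22}=I^>+I^<$. We can then write
$I_{11}=\frac12(I^>+I^<)-iH$ with $H$ real and even, and the retarded bubble is
$I_R=H+\frac i2(I^>-I^<)$.

We first need the weight $u_j$ of a cycle with $2j+2$ nodes, which is the same
at every node. A split through a given line divides the cycle into paths of
$2i+1$ and $2(j-i)+1$ nodes, with $0\leq i\leq j$. Equation~(\ref{eq:identity})
reads $\sum_iu_iu_{j-i}=1$. With $u_0=1$ this gives
\begin{equation}
\sum_{j\geq0}u_jz^j=\frac1{\sqrt{1-z}}=1+\frac12z+\frac38z^2+\dots
\label{eq:cycles}
\end{equation}

Up to three vertices, the only proper four-leg diagram with a vertex of type 2
is the chain $1,2,1$. Its weight is $u_1=1/2$, and so
\begin{align}
\calA_4&=T_4-\frac i2\lambda^3\sum_QI^>(Q)I^<(Q)+O(\lambda^4),\\
T_4&=-i\lambda-\lambda^2\sum_QI_{11}(Q)+O(\lambda^3),
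\end{align}
where $Q$ runs over $p_1+p_2$, $p_1+p_3$ and $p_1+p_4$. The complete collision
term through order $\lambda^4$ is then given by
\begin{align}
W_4&=|T_4|^2+\lambda^4\sum_QI^>(Q)I^<(Q)+O(\lambda^5),\label{eq:W4}\\
W_6&=\lambda^4\sum_{\sigma\neq\sigma'}G_{11}(p_\sigma)\,G_{11}(p_{\sigma'})^*
+O(\lambda^5),
\end{align}
with $T_4$ taken to two loops and $\sigma,\sigma'$ running over the ten
channels with three legs on each side. Both rates are even under reversal of
all momenta, for any $f$. The term of order $\lambda^3$ in $W_4$ is
$-2\lambda^3\sum_QH(Q)$. This is the known one-loop correction \cite{HR}, whose
medium part is absent from Ref.~\cite{FGJ}. The second term of
Eq.~(\ref{eq:W4}) shows that putting medium propagators into the time-ordered
amplitude is not enough.

As a check to all orders, sum the bubble chains in one channel. A cluster of
type 1 gives $t=-i\lambda/(1+i\lambda I_{11})$, and a cluster of type 2 gives
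$t^*$. A chain with $j$ clusters of type 2 closes into a cycle with $2j+2$
nodes. By Eq.~(\ref{eq:cycles}),
\begin{equation}
\calA_{\rm chain}=t\sum_ju_j\big(|t|^2I^>I^<\big)^j
=\frac{t}{\sqrt{1-|t|^2I^>I^<}} .
\end{equation}
Its square is
\begin{equation}
|\calA_{\rm chain}|^2=\frac{\lambda^2}{|1+i\lambda I_{11}|^2-\lambda^2I^>I^<}
=\frac{\lambda^2}{|1+\lambda I_R|^2},
\end{equation}
which has the known form of the screened coupling in large-$N$ kinetic theory
\cite{BS}. The interference terms are what turn the time-ordered bubble into
the retarded one.

With several channels the retarded amplitudes no longer give a common rate. At
one loop, the amplitude for the self-energy of particle $i$ is
$M_i=\lambda-\lambda^2\sum_{j\neq i}I_R(p_i+p_j)$, up to a phase and complex
conjugation. Using $I_R(-Q)=I_R(Q)^*$ and writing
$y_j={\rm Im}\,I_R(p_1+p_j)$, one finds
\begin{equation}
|M_1|^2-|M_2|^2=4\lambda^4\,y_2\,(y_3+y_4).
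\end{equation}
This does not vanish in general, whereas $|\calA_4|^2$ is the same for all four
particles in every truncation.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Single-Mode Example}
\label{app:mode}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The step from the ratio in Eq.~(\ref{eq:ratio}) to Eq.~(\ref{eq:finite}) holds
for any $T$. This allows a direct check on graphs that are not cycles. Take one
bosonic mode with $f=0$ and $T=\tau a^{\dagger3}/3!$, and put $x=|\tau|^2$. The
denominator of Eq.~(\ref{eq:ratio}) is
\begin{equation}
Z=\sum_j\frac{(3j)!}{(j!)^2\,6^{2j}}\,x^j
=1+\frac x6+\frac{5x^2}{36}+\frac{35x^3}{162}+\dots,
\end{equation}
and the ratio is
\begin{equation}
3x\frac{d\ln Z}{dx}=\frac x2+\frac{3x^2}4+\frac{7x^3}4+\dots
\label{eq:direct}
\end{equation}

To this order only $\calA_3=\tau(1+\alpha_1x+\alpha_2x^2+\dots)$ contributes to
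Eq.~(\ref{eq:finite}). Closing its three legs on a white node gives a connected
bipartite graph with three lines at every node. Thus
$\alpha_j=3!\sum_B s_B^{-1}\sum_{v\ {\rm white}}w(B,v)$, where $B$ has $j+1$
nodes of each color and $s_B$ is the order of its color preserving symmetry
group. The graphs are:
\begin{center}
\begin{tabular}{clcl}
\hline
$j$ & graph & $\quad s_B\quad$ & weights at white nodes\\
\hline
1 & square, two opposite lines doubled & 8 & $1/2,\ 1/2$\\
2 & complete bipartite graph & 36 & $1/2,\ 1/2,\ 1/2$\\
2 & hexagon, alternate lines doubled & 24 & $3/8,\ 3/8,\ 3/8$\\
2 & two squares sharing a line, end lines doubled & 8 & $1/2,\ 1/2,\ 1/4$\\
\hline
\end{tabular}
\end{center}
The first two graphs have no nontrivial split. The last has two, each with
weight $1/4$, and the white node on the shared line lies in $R$ for both. We
find $\alpha_1=3/4$ and $\alpha_2=47/32$. Equation~(\ref{eq:finite}) gives
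\begin{equation}
\frac{3}{3!}\,|\calA_3|^2
=\frac x2\Big[1+2\alpha_1x+(\alpha_1^2+2\alpha_2)x^2+\dots\Big]
=\frac x2+\frac{3x^2}4+\frac{7x^3}4+\dots,
\end{equation}
in agreement with Eq.~(\ref{eq:direct}).

\begin{thebibliography}{99}

\bibitem{CM}
M.~E.~Carrington and S.~Mr\'owczy\'nski, Phys. Rev. D {\bf 71}, 065007 (2005)
[arXiv:hep-ph/0406097].

\bibitem{Weinstock}
S.~Weinstock, Phys. Rev. D {\bf 73}, 025005 (2006) [arXiv:hep-ph/0510417].

\bibitem{FGJ}
F.~Fillion-Gourdeau, J.-S.~Gagnon and S.~Jeon, ``All orders Boltzmann collision
term from the multiple scattering expansion of the self-energy,''
arXiv:hep-ph/0603212.

\bibitem{JE}
S.~Jeon and P.~J.~Ellis, Phys. Rev. D {\bf 58}, 045013 (1998)
[arXiv:hep-ph/9802246].

\bibitem{KS}
R.~L.~Kobes and G.~W.~Semenoff, Nucl. Phys. B {\bf 260}, 714 (1985);
Nucl. Phys. B {\bf 272}, 329 (1986).

\bibitem{BDN}
P.~F.~Bedaque, A.~Das and S.~Naik, Mod. Phys. Lett. A {\bf 12}, 2481 (1997).

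\bibitem{Gelis}
F.~Gelis, Nucl. Phys. B {\bf 508}, 483 (1997) [arXiv:hep-ph/9701410].

\bibitem{Danielewicz}
P.~Danielewicz, Ann. Phys. (N.Y.) {\bf 197}, 154 (1990).

\bibitem{CaronHuot}
S.~Caron-Huot, M.Sc. thesis, McGill University (2007).

\bibitem{GKSV}
J.~Ghiglieri, A.~Kurkela, M.~Strickland and A.~Vuorinen, Phys. Rept. {\bf 880},
1 (2020) [arXiv:2002.10188], Sec.~3.3.

\bibitem{HKL}
M.~J.~Hyrk\"as, D.~Karlsson and R.~van Leeuwen, J. Phys. A {\bf 55}, 335301
(2022) [arXiv:2203.11083]; see also arXiv:1905.04290.

\bibitem{SPUL}
G.~Stefanucci, Y.~Pavlyukh, A.-M.~Uimonen and R.~van Leeuwen, Phys. Rev. B
{\bf 90}, 115134 (2014) [arXiv:1408.6163].

\bibitem{AutoTherm}
K.~Bouzoud, J.~Ghiglieri and G.~Jackson, arXiv:2609.20936.

\bibitem{IKV}
Yu.~B.~Ivanov, J.~Knoll and D.~N.~Voskresensky, Nucl. Phys. A {\bf 672}, 313
(2000) [arXiv:nucl-th/9905028].

\bibitem{Kita}
T.~Kita, ``Entropy in nonequilibrium statistical mechanics,''
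arXiv:cond-mat/0611270.

\bibitem{BM}
T.~Bla\v{z}ek and P.~Mat\'ak, arXiv:2104.06395.

\bibitem{HR}
X.-Y.~Hu and V.~Rosenhaus, arXiv:2503.09932.

\bibitem{KB}
L.~P.~Kadanoff and G.~Baym, {\it Quantum Statistical Mechanics} (Benjamin, New
York, 1962).

\bibitem{UF}
G.~E.~Uhlenbeck and G.~W.~Ford, in {\it Studies in Statistical Mechanics},
Vol.~I (North-Holland, Amsterdam, 1962).

\bibitem{Arponen}
J.~Arponen, Ann. Phys. (N.Y.) {\bf 151}, 311 (1983).

\bibitem{Moser}
J.~Moser, Trans. Amer. Math. Soc. {\bf 120}, 286 (1965).

\bibitem{KW}
E.~W.~Kolb and S.~Wolfram, Nucl. Phys. B {\bf 172}, 224 (1980).

\bibitem{RIS}
K.~Ala-Mattinen {\it et al.}, ``Anatomy of real intermediate state-subtraction
scheme,'' arXiv:2309.16615.

\bibitem{BS}
J.~Berges and D.~Sexty, Phys. Rev. D {\bf 83}, 085004 (2011).

\end{thebibliography}

\end{document}
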